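# Optimal trade-off between ergotropy and entanglement in the PXP chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization suggests that many-body scars of the PXP chain hold an extensive amount of extractable energy (*ergotropy*), that thermal eigenstates hold none, and that an empirical entanglement law connects the two. Here we derive the optimal relation analytically. In every translation-invariant zero-energy state, an interval of $\ell$ sites carrying a fraction $x$ of the maximal entropy has ergotropy
$$W\ge(1-x)\,\varepsilon\,\ell+x\,c_*\sqrt\ell-o(\sqrt\ell).$$
Here $-\varepsilon$ is the ground-state energy per site and $c_*\approx0.199$ is known in closed form. Exact eigenstates attain both terms for every $x$. In particular, the ergotropy of thermal eigenstates cannot vanish: it grows at least as $\sqrt\ell$. We also obtain the scar–thermal crossover function and the complete set of entropy and ergotropy densities realized by translation-invariant zero modes. Overlap with an exact scar protects the stored work for all times, and circuits of size-independent depth recover its extensive part from the optimal eigenstates.

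---

A quantum battery is useful only if its energy can be withdrawn. The largest amount that a unitary can withdraw is the ergotropy [1]. Entanglement with the surroundings mixes the state of the battery and locks part of its energy. Quantum many-body scars [2,3] are therefore natural storage states, since they combine high energy with little entanglement.

Zhi, Qian, Liu and Zhu [4] examined this idea numerically in the PXP chain. Along superpositions of a scar and a thermal zero mode, they found a crossover from extensive half-chain ergotropy to a value fitted by $W\sim1/L$. They also fitted the bound energy to $S^2/Q=n+mL$, a form first obtained for critical chains [5,6].

Several general results are available. The Gibbs state of equal entropy bounds the ergotropy from above [7]. For a given spectrum, the opposite extreme reduces to a finite optimization over "most energetic passive states" [8]. Hokkyo and Ueda bounded the work density accessible to local control [9]. Scar batteries with dissipative charging were recently designed for other spin chains [10,11], and subextensive ergotropy was found in charge-conserving random circuits [12]. These works do not determine how much work a PXP eigenstate of given entanglement must hold.

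Here we answer this question through order $\sqrt\ell$, with no thermalization hypothesis. The optimal states are superpositions of two known exact eigenstates, due to Lin and Motrunich [13] and to Ivanov and Motrunich [14]. Proofs are given in the Supplementary materials (SM).

*Model Hamiltonian.*— On a ring of $L$ sites,
$$H=\sum_i h_i,\qquad h_i=P_{i-1}X_iP_{i+1},\qquad P_i=1-n_i=|0\rangle\langle0|_i ,$$
acting on strings with no adjacent 1s. The battery is the interval $A=\{1,\dots,\ell\}$. Its Hilbert space $\mathcal H_\ell$ is spanned by the allowed open strings. Its dimension satisfies $\phi^\ell\le D_\ell\le\phi^{\ell+1}$, where $\phi=(1+\sqrt5)/2$.

The battery Hamiltonian $H_\ell$ is the open PXP chain, with levels $E_1\le E_2\le\cdots$. We write $\varepsilon=-\lim E_1/\ell$. Published numerics give $\varepsilon\approx0.60$ [15], but the proofs use only $1/2\le\varepsilon\le1$.

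Let $\rho$ be the reduced state of $A$, with eigenvalues $p_1\ge p_2\ge\cdots$ and von Neumann entropy $S$. As in Ref. [4], every unitary on $\mathcal H_\ell$ is allowed, so that [1]
$$W=E_A-Q,\qquad E_A=\operatorname{tr}\rho H_\ell,\qquad Q=\sum_np_nE_n. \tag{1}$$
Since $E_A=\sum_{i\in A}\langle h_i\rangle$, it vanishes for translation-invariant states of zero energy. We measure entanglement by the fraction
$$x=\frac{S}{\ell\ln\phi}\in[0,1+1/\ell].$$

*Entanglement bounds on ergotropy.*— Let $g(R)=e^{-z^2/2}/\sqrt{2\pi}$, where $z$ is the $R$-quantile of the standard normal distribution. Define
$$c_*=\sqrt{1-\frac1{\sqrt5}}\;\frac{g(1-\phi^{-4})}{1-\phi^{-4}}\approx0.199. \tag{2}$$

**Theorem 1.** (a) For every $\ell$ and every state on $\mathcal H_\ell$,
$$(1-x)\varepsilon\ell-2\varepsilon\;\le\;W-E_A\;\le\;\min\Big\{\varepsilon(\ell+1),\;2\sqrt{(\ell+1)(\ln D_\ell-S)}\Big\}. \tag{3}$$
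(b) If $\rho$ is the reduced state of a translation-invariant state of the ring, pure or mixed, then
$$W-E_A\;\ge\;(1-x)\,\varepsilon\,\ell+x\,c_*\sqrt\ell-o(\sqrt\ell). \tag{4}$$
The error is uniform in the state and in $L$. Without translation invariance, Eq. (4) holds for the averages of $W$, $E_A$ and $x$ over the $L$ positions of $A$, with an additional error $O(\ln L)$.

The leading term describes a compression. An entropy $S$ fits on $S/\ln\phi$ sites at zero energy, and the other sites can be brought to their ground state.

The second term comes from the blockade. The maximally mixed state on $\mathcal H_\ell$ has excitation density $\phi^{-2}\approx0.38$ at its ends and about $0.28$ in the bulk. Translation invariance forbids this profile, so $\rho$ stays a finite distance from the maximally mixed state. Reordering its eigenvalues then releases work of the order of the spectral width $\sqrt\ell$. Boundary effects of the blockade on entanglement spectra were studied for random states in Ref. [16]. Here they give a bound for all states.

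It follows that **every translation-invariant zero mode has $W\ge(c_*-o(1))\sqrt\ell$**. Every other zero mode obeys the same half-chain bound on average over positions. The thermal scaling $W\sim1/L$ therefore cannot persist in these senses, and no improved separation of scars from thermal states can remove the residual ergotropy.

*Ergotropy of exact eigenstates.*— For even $L\ge8$ we use two published zero modes.

* Lin and Motrunich [13] constructed a zero-energy matrix product state $\Phi_1$ of period two and bond dimension at most 3. It is linearly independent of its translate $\Phi_2$. The normalized sum $\Phi\propto\Phi_1+\Phi_2$ has zero momentum, and its Schmidt rank is at most 18 for every interval.
* Ivanov and Motrunich [14] proved that $|\Lambda\rangle=\chi^{-1/2}\sum_f(-1)^{|f|}|f\rangle|f\rangle$ has zero energy and zero momentum. The sum runs over the $\chi$ allowed strings on a ring of $L/2$ sites, and $|f|$ counts the 1s.

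Every normalized superposition
$$|\psi_F\rangle\propto\sqrt F\,|\Phi\rangle+\sqrt{1-F}\,|\Lambda\rangle,\qquad 0\le F\le1,$$
is thus an exact translation-invariant eigenstate.

**Theorem 2.** For $\ell=L/2$, uniformly in $F$, the state $\psi_F$ has
$$S=(1-F)\,\ell\ln\phi+O(1),\qquad W=F\varepsilon\ell+(1-F)\,c_*\sqrt\ell+o(\sqrt\ell). \tag{5}$$

Both coefficients in Eq. (4) are therefore optimal at every entanglement density, even among eigenstates. The leading term in Eq. (5) does not depend on this particular pair of states.

**Corollary.** Let $\ell=L/2$. Take two zero modes that are both even under the inversion exchanging the two halves. Suppose that $|\mathrm{scar}\rangle$ has $x\to0$ and $|\mathrm{thermal}\rangle$ has $x\to1$. Normalize $(1-\lambda)|\mathrm{scar}\rangle+\lambda|\mathrm{thermal}\rangle$, and let $Q_0=Q-E_1$. Then, for $0<\lambda\le1$,
$$\frac WL\to\frac\varepsilon2\,\frac{(1-\lambda)^2}{(1-\lambda)^2+\lambda^2},\qquad
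\frac{Q_0}{S}\to\frac{\varepsilon}{\ln\phi},\qquad
\frac{S^2}{Q_0L}\to\frac{\ln^2\phi}{2\varepsilon}\,\frac{\lambda^2}{(1-\lambda)^2+\lambda^2}. \tag{6}$$

This is the family of Ref. [4], with logarithmic and Page-like entropies replaced by weaker assumptions. The ergotropy density is smooth and is positive for every $\lambda<1$. The last limit gives the fitted slope $m$. The underlying law is linear: each nat of entanglement locks an energy $\varepsilon/\ln\phi$.

Other states lock less. Let $-\omega(x)$ be the microcanonical energy per site at entropy $x\ln\phi$ per site, as defined in SM 5.

**Theorem 3.** Consider all translation-invariant zero modes of all rings, and all intervals in them. As $\ell\to\infty$, the limit points of $(x,W/\ell)$ are exactly the region
$$0\le x\le1,\qquad \varepsilon(1-x)\le W/\ell\le\omega(x). \tag{7}$$
The two boundaries are distinct for every $0<x<1$.

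The upper boundary is the known equilibrium bound [7]. The new statement is that the states $\psi_F$, with $L/2\le\ell<L$, fill the whole region. No function of the entropy density can therefore give the ergotropy density of all eigenstates. The gap between the two extremes is extensive, although Ref. [8] suggested that it would be small for short-range interactions.

*Quench dynamics.*— Theorem 1 applies at every instant of a quench. One useful consequence, proved in SM 6, is the following. Suppose a state has weight at least $F$ in $\mathcal V\otimes\mathcal H_{\bar A}$, where $\dim\mathcal V\le r$. Then
$$W-E_A\ge\varepsilon\,\big[F\ell-3-\log_\phi(2r)\big]. \tag{8}$$

The overlap $F=|\langle\Phi|\psi(t)\rangle|^2$ is conserved. Any translation-invariant initial state of zero mean energy therefore satisfies
$$W(t)\ge\varepsilon(F\ell-11)\qquad\text{for all }t.$$
Theorem 2 shows that the coefficient of $\ell$ cannot be increased.

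Equation (8) also applies to the forward scattering approximation (FSA) [3], for which $r\le(\ell+1)^3$. The scar of Ref. [4] is the zero mode with the largest FSA weight. If that weight is $F$, then $W-E_A\ge F\varepsilon\ell-O(\ln\ell)$.

Now consider the zero-momentum rotated Néel states of Ref. [4], whose Schmidt rank is bounded. The small incremental entangling theorem [17] bounds the entangling rate by a constant times $\|V\|\ln d$, for a coupling $V$ between subsystems of dimension $d$ with arbitrary ancillas. Only four terms of $H$ cross the cuts, so $S(t)=O(1+t)$. Equation (3) gives
$$W(t)-E_A=\varepsilon\ell-O(1+t).$$
For $t=o(\ell)$, the density $(W-E_A)/\ell$ is thus maximal at every rotation angle, whether or not the dynamics is scarred. At all later times Eq. (4) still guarantees $W-E_A\ge(c_*-o(1))\sqrt\ell$.

*Discussion and outlook.*— The leading bound extends to any translation-invariant finite-range chain with local dimension $d$ and traceless Hamiltonian. The concatenation argument of SM 1 then holds up to a constant and gives $W-E_A\ge\varepsilon(\ell-S/\ln d)-O(1)$. Scar towers with logarithmic entanglement, such as those of the AKLT and spin-1 XY chains [18], therefore have $W=E_A+\varepsilon\ell-O(\ln L)$. This establishes the extension anticipated in Ref. [4].

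The $\sqrt\ell$ term relies on allowing the unitary to flip the end sites of $A$, as Eq. (1) does. If those sites are frozen, $\Lambda$ yields no work, while the extensive term in Eq. (5) survives (End Matter).

We have not proved that typical zero modes have $x\to1$, or that the FSA weight of a zero mode stays finite as $L\to\infty$. Nor have we determined whether the Néel quench retains extensive ergotropy for $t\gg L$. Theorems 1–3 do not depend on these questions.

## End Matter

### Extraction with circuits of fixed depth

Local extraction from scars was studied in Refs. [4,10]. For $\psi_F$ with $\ell=L/2$, local gates recover the extensive term of Eq. (5) to any accuracy.

Fix $b\ge9$ and take $\ell$ large. Choose spacer sites, including $1$ and $\ell$, that separate blocks of between $b$ and $2b$ sites. Given the values of its two spacers, a block is an open PXP chain of $b'$ sites, having lost at most two sites to the blockade. In $\Phi$, its conditional state has rank at most 18.

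Apply to each block a unitary, controlled on its spacers, that maps this support into the 18 lowest levels. Take as a trial space $\mathcal H_6\otimes|0\rangle$ tensored with the ground state of the remaining $b'-7$ sites. Since $D_6=21$, the min–max principle and Eq. (S2) show that these 18 levels lie below $-\varepsilon(b'-14)$. Each spacer term contributes at most 1. The final energy of $\rho_\Phi$ is therefore at most $-\varepsilon\ell+O(\ell/b)$.

The state $\rho_\Lambda\propto1-n_1n_\ell$ commutes with every gate, so its energy remains zero. Cross terms are exponentially small by SM 4. The extracted work is thus at least
$$F\varepsilon\ell-O(\ell/b).$$
The gates form two layers, act on at most $2b+2$ sites each, and preserve the blockade on the whole ring. After compilation into two-qubit gates, the depth depends only on $b$.

## Supplementary materials

We write $D=D_\ell$ and $m_k=\log_\phi k$. The letter $C$ denotes absolute constants. Because $-Q$ is a maximum of linear functionals, it is convex in $\rho$ and satisfies $|Q(\rho)-Q(\rho')|\le\ell\,\|\rho-\rho'\|_1$.

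### 1. Flat layers and proof of Theorem 1(a)

Define
$$w_\ell(k)=-\frac1k\sum_{n\le k}E_n,\qquad G_\ell=w_\ell(1)=\|H_\ell\|.$$
The function $w_\ell$ is nonincreasing, and $w_\ell(D)=0$. By Ky Fan's principle, $w_\ell(k)$ is the maximum of $-\operatorname{tr}(\Pi H_\ell)/k$ over projectors $\Pi$ of rank $k$.

The compression of $H_{a+b+1}$ to $\mathcal H_a\otimes|0\rangle\otimes\mathcal H_b$ is $H_a+H_b$. Hence
$$w_{a+b+1}(jk)\ge w_a(j)+w_b(k). \tag{S1}$$
Also, $H_{a+b}$ is the compression of $H_a+H_b$ to $\mathcal H_{a+b}\subset\mathcal H_a\otimes\mathcal H_b$, so $G_{a+b}\le G_a+G_b$. Fekete's lemma, applied to this inequality and to (S1), gives
$$\varepsilon\ell\le G_\ell\le\varepsilon(\ell+1). \tag{S2}$$
Since $G_1=1$, we have $1/2\le\varepsilon\le1$.

Following Ref. [8], decompose $\rho$ into flat layers. Let $\Pi_k$ project on its first $k$ eigenvectors, and put $q_k=k(p_k-p_{k+1})$ with $p_{D+1}=0$. Then $q$ is a probability distribution, and
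$$\rho=\sum_kq_k\frac{\Pi_k}{k},\qquad W-E_A=\sum_kq_k\,w_\ell(k). \tag{S3}$$
Moreover,
$$\sum_kq_k\ln k\;\le\;S\;\le\;\sum_kq_k\ln k+\ln(1+\ln D). \tag{S4}$$
The first inequality is concavity of the entropy. For the second, positivity of the relative entropy to the distribution proportional to $1/n$ gives $S\le\sum_np_n\ln n+\ln(1+\ln D)$. In turn, $\sum_np_n\ln n=\sum_k(q_k/k)\ln k!\le\sum_kq_k\ln k$.

*Lower bound.* Given $k$, let $a$ be the least integer $a\ge0$ with $D_a\ge k$. Then $a\le m_k+1$. If $a<\ell$, Eqs. (S1) and (S2) give
$$w_\ell(k)\ge w_a(D_a)+G_{\ell-a-1}\ge\varepsilon(\ell-m_k-2).$$
If $a=\ell$, the right side is negative and the bound is trivial. Averaging over $q$ and using (S4) proves the lower bound in Eq. (3).

*Upper bounds.* The first is (S2). For the second, split $H_\ell=H_{\rm odd}+H_{\rm even}$. With the even sites fixed, $H_{\rm odd}$ is a sum of at most $(\ell+1)/2$ independent Pauli operators. Therefore
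$$\operatorname{tr}e^{-2\beta H_{\rm odd}}\le D(\cosh2\beta)^{(\ell+1)/2}\le De^{\beta^2(\ell+1)},$$
and likewise for $H_{\rm even}$. Convexity of $\operatorname{tr}\exp$ gives the same bound for $\operatorname{tr}e^{-\beta H_\ell}$. The Gibbs variational principle, applied to the passive state, yields $S-\beta Q\le\ln D+\beta^2(\ell+1)$. Optimizing over $\beta>0$ completes the proof. ∎

### 2. Density of states and a boundary inequality

The uniform measure on allowed strings has transfer matrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. Its correlations and boundary effects decay exponentially, and its bulk density is $\nu=1/(1+\phi^2)$. For $\bar n=J^{-1}\sum_{i\le J}n_i$ and $J\le\ell$, it follows that
$$D^{-1}\operatorname{tr}(\bar n-\nu)^2\le C/J. \tag{S5}$$
Set $\sigma^2=2\nu=1-1/\sqrt5$. The next lemma is the constrained version of the Gaussian law for spin-chain spectra [19].

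**Lemma 1.** Uniformly in $R=k/D$, we have $R\,w_\ell(k)=\sqrt\ell\,[\sigma g(R)+o(1)]$.

*Proof.* Expand $D^{-1}\operatorname{tr}H_\ell^s$ into terms $D^{-1}\operatorname{tr}(h_{i_1}\cdots h_{i_s})$. Each term lies in $[0,1]$ and vanishes unless every site occurs an even number of times. Odd moments therefore vanish.

Let $s=2j$. Apart from $o(\ell^j)$ terms, the contributing terms involve $j$ distinct sites, each occurring twice, at distance at least $\ln\ell$ from each other and from the ends. There are $(2j-1)!!\,\ell^j(1+o(1))$ such terms. Their factors commute and multiply to $\prod_iP_{i-1}P_{i+1}$. In the bulk, $P_{i-1}P_{i+1}$ has mean $2\nu$, so each term equals $\sigma^{2j}+o(1)$.

All moments of the spectrum of $H_\ell/\sqrt\ell$ thus converge to those of a centered Gaussian of variance $\sigma^2$. The quantile functions consequently converge in $L^1$. The integral of the standard normal quantile from $0$ to $R$ is $-g(R)$, which proves the claim. ∎

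Let $B=n_1+n_\ell$. The fraction of strings with $B=0$ tends to $R_0=\phi^{-2}$. The fraction with $B\le1$ tends to $R_1=1-\phi^{-4}=\sqrt5\,\phi^{-2}$. By Ky Fan's principle, every projector $\Pi$ of rank $RD$ on $\mathcal H_\ell$ satisfies
$$D^{-1}\operatorname{tr}(\Pi B)\ge y(R)-o(1),\qquad y(R)=(R-R_0)_++(R-R_1)_+. \tag{S6}$$

**Lemma 2.** Let $\kappa=g(R_1)/R_1=c_*/\sigma$ and $\mu=\kappa/(2\phi^{-2}-2\nu)>0$. For all $R\in[0,1]$,
$$g(R)\ge\kappa R+\mu\,[2\nu R-y(R)]. \tag{S7}$$

*Proof.* The function $g$ is concave because $g'=-z$. The right side of (S7) is piecewise linear, so it suffices to check $R=0,R_0,R_1,1$.

Equality holds at $0$. It holds at $R_1$ because $y(R_1)=2\phi^{-3}=2\nu R_1$, and at $1$ because $y(1)=2\phi^{-2}$.

At $R_0$ the right side equals $\kappa R_0(1+\phi^2)=\phi\,g(R_1)$. The normal distribution function takes the values $0.6217\ldots>1-R_0$ at $0.31$ and $0.8531\ldots<R_1$ at $1.05$. The quantiles of $R_0$ and $R_1$ therefore satisfy $|z_0|<0.31$ and $z_1>1.05$. Hence $g(R_0)/g(R_1)=e^{(z_1^2-z_0^2)/2}>e^{1/2}>\phi$. ∎

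### 3. Proof of Theorem 1(b)

Put $f(m)=\varepsilon(\ell-m)+c_*m/\sqrt\ell$. This function is affine and decreasing, and the right side of Eq. (4) is $f(S/\ln\phi)-o(\sqrt\ell)$. By (S3) and (S4), it suffices to prove
$$\sum_kq_k\,[w_\ell(k)-f(m_k)]\ge-o(\sqrt\ell). \tag{S8}$$

*Step 1: layers with $k\le D/4$.* Let $a$ be least with $D_a\ge2k$. Then $m_k\le a\le m_k+3$, and $a<\ell$ because $D_{\ell-1}\ge D/2$.

Since $2\sigma g(1/2)>0.59>c_*$, Lemma 1 gives $w_a(\lfloor D_a/2\rfloor)\ge c_*\sqrt a-C$ for all $a\ge1$. Using (S1) and $\sqrt{m_k}\ge m_k/\sqrt\ell$, we get
$$w_\ell(k)\ge w_a(k)+G_{\ell-a-1}\ge f(m_k)-C. \tag{S9}$$

*Step 2: layers with $k>D/K$, for fixed $K\ge4$.* Here $f(m_k)=c_*\sqrt\ell+O_K(1)$. Lemma 1 together with (S6) and (S7) gives
$$w_\ell(k)-f(m_k)\ge\sigma\mu\sqrt\ell\,\Big[2\nu-\frac{\operatorname{tr}(\Pi_kB)}{k}\Big]-o_K(\sqrt\ell).$$
Let $\tau=\sum_{k>D/K}q_k\Pi_k/k$. Combining Steps 1 and 2, the left side of (S8) is at least
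$$\sigma\mu\sqrt\ell\;\operatorname{tr}[\tau(2\nu-n_1-n_\ell)]-o_K(\sqrt\ell). \tag{S10}$$
It remains to choose $K$ so that the end sites of $\tau$ have nearly the bulk density $\nu$. The difficulty is that $\tau$, unlike $\rho$, need not be translation invariant.

*Step 3: choice of $K$.* Fix an integer $N$. Define
$$K_0=4,\qquad J_i=NK_i,\qquad K_{i+1}=N\,4^{J_i}K_i\qquad(0\le i<N),$$
and take $\ell>J_{N-1}$. The $N$ windows $D/K_{i+1}<k\le D/K_i$ are disjoint, so one of them has $q$-weight at most $1/N$. For that index set $K=K_i$ and $J=J_i$.

Split $\rho=\gamma+\eta+\tau$ into the layers below, inside and above the window. Then
$$\operatorname{rank}\gamma\le\frac{D}{N4^JK},\qquad\operatorname{tr}\eta\le\frac1N,\qquad\tau\le\frac KD\,\mathbb 1_{\mathcal H_\ell}.$$

*Step 4: $\tau$ is almost translation invariant.* Regard all operators as acting on $\ell$ qubits. Trace the last $J$ qubits out of $\gamma$. Let $\Theta_0$ be the projector on the support of the result, tensored with the identity on those $J$ qubits. Then $\Theta_0\gamma=\gamma$, and
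$$\operatorname{rank}\Theta_0\le4^J\operatorname{rank}\gamma\le\frac{D}{NK}.$$
For $0\le j<J$, let $\Theta_j$ be its translate by $j$ sites to the right. It still acts within $A$ and has the same rank, so $\operatorname{tr}(\tau\Theta_j)\le1/N$. Translation invariance of $\rho$ now gives
$$\operatorname{tr}(\gamma\Theta_j)\ge\operatorname{tr}(\rho\Theta_j)-\frac2N=\operatorname{tr}(\rho\Theta_0)-\frac2N\ge\operatorname{tr}\gamma-\frac2N.$$
The gentle measurement lemma [20] states that $\|\gamma-\Theta\gamma\Theta\|_1\le C\sqrt{\operatorname{tr}\gamma(1-\Theta)}$ for a projector $\Theta$ and $\gamma\ge0$ with $\operatorname{tr}\gamma\le1$. Therefore
$$\operatorname{tr}(\gamma\,n_{1+j})=\operatorname{tr}(\rho\,\Theta_jn_{1+j}\Theta_j)+O(N^{-1/2}),$$
with an absolute implied constant. The trace on the right is independent of $j$, and so is $\operatorname{tr}(\rho\,n_{1+j})$. Subtracting these and using $\operatorname{tr}\eta\le1/N$ gives
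$$\operatorname{tr}(\tau\,n_{1+j})=\operatorname{tr}(\tau\,n_1)+O(N^{-1/2}). \tag{S11}$$

*Step 5: conclusion.* Cauchy–Schwarz and (S5) imply
$$|\operatorname{tr}\tau(\bar n-\nu)|^2\le\operatorname{tr}\tau(\bar n-\nu)^2\le CK/J=C/N.$$
Averaging (S11) over $j$ yields $\operatorname{tr}\tau(n_1-\nu)=O(N^{-1/2})$. The mirror argument, with translations to the left, gives the same estimate for $n_\ell$.

Expression (S10) is thus at least $-CN^{-1/2}\sqrt\ell-o_N(\sqrt\ell)$. This is uniform in the state, because $K$ takes one of $N$ fixed values. Letting $\ell\to\infty$ and then $N\to\infty$ proves (S8).

For a state without translation symmetry, apply the result to the uniform mixture of its $L$ translates. Mixing cannot increase $-Q$ above its average. It raises $S$ above its average by at most $\ln L$. ∎

### 4. Superpositions: proofs of Theorem 2 and the Corollary

Let $u,v$ be unit vectors and $\Theta$ a projector on $\bar A$. Inserting $\Theta+(1-\Theta)$ under the partial trace gives
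$$\big\|\operatorname{tr}_{\bar A}|u\rangle\langle v|\big\|_1\le\|(1-\Theta)u\|+\|\Theta v\|. \tag{S12}$$
The same quantity bounds $|\langle v|u\rangle|$. When it is small, the reduced state of a superposition is close to the corresponding mixture.

*Theorem 2.* On a half chain, $\rho_\Lambda$ is uniform on the $\chi$ strings with $n_1n_\ell=0$, and $\chi/D\to R_1$. Thus $S(\Lambda)=\ell\ln\phi+O(1)$. By Lemma 1,
$$W(\Lambda)=w_\ell(\chi)=c_*\sqrt\ell+o(\sqrt\ell).$$

Let $\Theta$ project on the support of $\Phi$ in $\bar A$. Then $\|\Theta\Lambda\|^2\le18/\chi$. By (S12), $\rho$ is within $O(\phi^{-\ell/2})$ of $F\rho_\Phi+(1-F)\rho_\Lambda$ in trace norm.

The entropy of a two-component mixture is within $\ln2$ of the average entropy. Fannes' inequality then gives the entropy in Eq. (5). Convexity and (S2) give
$$W\le F\varepsilon(\ell+1)+(1-F)W(\Lambda)+o(1),$$
and Theorem 1(b) supplies the matching lower bound. ∎

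*Corollary.* Inversion symmetry gives $E_A=\langle H\rangle/2=0$. Let $u$ be the scar and $v$ the thermal state. Let $\Theta$ project on the eigenvectors of the reduced state of $u$ on $\bar A$ with eigenvalues at least $\phi^{-\ell/2}$. Its rank is at most $\phi^{\ell/2}$. Markov's inequality gives $\|(1-\Theta)u\|^2\le2S(u)/(\ell\ln\phi)\to0$.

With $t=\|\Theta v\|^2$, pinching by $\Theta$ gives
$$S(v)\le\ln2+\tfrac12t\,\ell\ln\phi+(1-t)\ln D,$$
so $t\to0$. By (S12), $\rho$ approaches the mixture with scar weight $F=(1-\lambda)^2/[(1-\lambda)^2+\lambda^2]$. Hence $x\to1-F$.

The lower bound in Eq. (3) gives $W\ge F\varepsilon\ell-o(\ell)$. Convexity and the two upper bounds in Eq. (3) give $W\le F\varepsilon\ell+o(\ell)$. Finally $Q_0=G_\ell-W$, and Eq. (6) follows. ∎

### 5. Proof of Theorem 3

*The equilibrium curve.* For $0\le s<1$, put $k_\ell=\lceil\phi^{s(\ell+1)}\rceil$, which is at most $D_\ell$ for large $\ell$. Since $k_ak_b\ge k_{a+b+1}$, Eq. (S1) makes $w_\ell(k_\ell)$ superadditive in $\ell+1$. The limit
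$$\omega(s)=\lim_{\ell\to\infty}w_\ell(k_\ell)/\ell$$
therefore exists. It is nonincreasing. Equation (S1) with $a=b$ shows that it is midpoint concave, and hence concave.

Applying Eq. (3) to flat states gives
$$\varepsilon(1-s)\le\omega(s)\le\min\big\{\varepsilon,\,2\sqrt{(1-s)\ln\phi}\big\}.$$
So $\omega$ is continuous on $[0,1]$, with $\omega(0)=\varepsilon$ and $\omega(1)=0$. Monotonicity makes the convergence uniform in $k$:
$$w_\ell(k)=\ell\,\omega(\min\{1,m_k/\ell\})+o(\ell). \tag{S13}$$

Now concatenate blocks of $b$ sites, each filled with its lowest $\lfloor D_b/2\rfloor$ levels. By Lemma 1, $\omega(s)$ is at least of order $b^{-1/2}$ at a point with $1-s=O(1/b)$. For large $b$ this exceeds $\varepsilon(1-s)$. Concavity then gives $\omega(s)>\varepsilon(1-s)$ throughout $(0,1)$.

*Containment.* The lower boundary of Eq. (7) follows from Eq. (3). The upper boundary follows from (S3), (S13), Jensen's inequality and (S4).

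*Attainment.* Take $\ell'=L-\ell$ with $\ell'/\ell\to s\in(0,1)$. The reduced state of $\Lambda$ on $\bar A$ is diagonal. Its rank is at most $D_{\ell'}$, and its entries are at most $D_{L/2-\ell'}/\chi\le C\phi^{-\ell'}$. Hence $S(\Lambda)=\ell'\ln\phi+O(1)$.

By (S12), we may replace the reduced state of $\psi_F$ by $F\rho_\Phi+(1-F)\rho_\Lambda$ with exponentially small error. This mixture has $x\to(1-F)s$. Convexity and the containment bound give
$$W/\ell\le F\varepsilon+(1-F)\omega(s)+o(1).$$

Conversely, the mixture has rank at most $n=18+D_{\ell'}$, and its 18 largest eigenvalues sum to at least $F$. Therefore
$$W\ge-FE_{18}-(1-F)E_n.$$
If $j\ell\le D$, splitting the sum that defines $w_\ell(j\ell)$ after $j$ terms gives $w_\ell(j\ell)\le-E_j+2G_\ell/\ell$. Apply this with $j=18$ and $j=n$, and use (S13). The result is the matching lower bound, so
$$(x,W/\ell)\to F\,(0,\varepsilon)+(1-F)\,(s,\omega(s)).$$
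Theorem 2 supplies the case $s=1$.

Finally, take any point $(x,w)$ of the region (7) with $x>0$. The continuous function $[\varepsilon-\omega(s)]/s$ is at most $(\varepsilon-w)/x$ at $s=x$, and at least that value at $s=1$. It therefore equals $(\varepsilon-w)/x$ at some $s\in[x,1]$. Choosing $1-F=x/s$ attains $(x,w)$. The remaining point $(0,\varepsilon)$ is attained by $F=1$. ∎

### 6. Overlap bound and the FSA subspace

Under the hypothesis of Eq. (8), pinching by the projector on $\mathcal V$ gives $S\le\ln(2r)+(1-F)\ln D$. Inserting this in Eq. (3) proves Eq. (8). For $r=18$, we have $3+\log_\phi36<11$.

The FSA subspace is spanned by the vectors $(H^+)^n|1010\cdots\rangle$. The operator $H^+$ lowers odd sites and raises even sites, subject to the blockade [3]. An exact solution of the FSA is given in Ref. [21]; we need only a rank estimate.

Each site flips at most once, and an even site can flip only after both of its neighbors. Consider a string with $n$ flipped sites. Its amplitude in $(H^+)^n|1010\cdots\rangle/n!$ is the probability that a uniformly random ordering of these sites obeys this rule. This probability factorizes over the maximal runs of flipped sites.

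Group the strings on $A$ by their number of flips and by the lengths of the flipped runs touching the two ends. Within a group, the amplitude depends on the string only through the product of the weights of its interior runs. Summing each group with these weights produces at most $(\ell+1)^3$ vectors. Their span $\mathcal V$ satisfies $\mathcal H_{\rm FSA}\subset\mathcal V\otimes\mathcal H_{\bar A}$. ∎
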